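\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large A short proof of the existence of strong minimizers\\[1mm]
for the planar Griffith energy}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We give a short proof of the theorem of Conti, Focardi, and Iurlano that the
planar Griffith energy with a fidelity term has a minimizer with closed crack
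and $C^1$ displacement, for every growth exponent $p\in(1,\infty)$. Earlier
proofs approximate functions with small jump set by more regular ones on adapted
grids. Here no approximation is constructed. An elementary pointwise estimate
controls the displacement outside a family of discs of small total radius, and
the competitor is obtained from a radial cut-off function which is constant on
each of these discs. The choice of an almost optimal scale replaces the
iteration of the decay estimate.
\end{minipage}
\end{center}

\section{Introduction}

In the variational form of Griffith's theory \cite{FM}, a brittle body at
equilibrium minimizes the sum of its elastic energy and a multiple of the size
of the crack. For a planar body $\Omega\subset\R^2$ one is led to the functional
\begin{equation}\label{e:E}
E[\Gamma,u]:=\int_{\Omega\setminus\Gamma}
\Big(\frac12\C e(u)\cdot e(u)+\kappa|u-g|^2\Big)dx+2\beta\Hone(\Gamma\cap\Omega),
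\end{equation}
defined on
\[
\calA:=\{(u,\Gamma):\ \Gamma\subset\overline\Omega\text{ closed},\
u\in C^1(\Omega\setminus\Gamma;\R^2)\}.
\]
We write $e(u)=(\nabla u+\nabla u^T)/2$. Throughout the paper $\C$ is a symmetric
linear operator on $\R^{2\times2}$ such that, for some $c_0>0$,
\begin{equation}\label{e:C}
\C(\xi-\xi^T)=0,\qquad \C\xi\cdot\xi\ge c_0|\xi+\xi^T|^2
\qquad\text{for all }\xi\in\R^{2\times2}.
\end{equation}

The scalar counterpart of \eqref{e:E} is the Mumford--Shah functional. De Giorgi,
Carriero, and Leaci \cite{DCL} minimized it by first solving a weak problem, in
which the jump set $J_u$ takes the place of $\Gamma$, and then showing that
$J_u$ is closed up to a negligible set. Their argument uses truncations, which
are not compatible with a bound on $e(u)$ alone. Conti, Focardi, and Iurlano
\cite{CFI} overcame this obstacle and obtained the following result.

\begin{theorem}\label{t:two}
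Assume that $\Omega\subset\R^2$ is bounded, open and Lipschitz, that
$\kappa,\beta>0$, and that $g\in L^\infty(\Omega;\R^2)$. Then $E$ attains its
minimum on $\calA$.
\end{theorem}

They also treated the energy densities with $p$-growth
\[
f_\mu(\xi):=\frac1p\Big((\C\xi\cdot\xi+\mu)^{p/2}-\mu^{p/2}\Big).
\]
Theorem~\ref{t:two} is the case $p=2$ of their general statement.

\begin{theorem}\label{t:p}
Assume that $\Omega\subset\R^2$ is bounded, open and Lipschitz, and that
$p\in(1,\infty)$, $\mu\ge0$, $\kappa,\beta>0$. Let $g$ belong to
$L^\infty(\Omega;\R^2)$ when $p\le2$ and to $W^{1,p}(\Omega;\R^2)$ when $p>2$.
Then
\[
E_p[\Gamma,u]:=\int_{\Omega\setminus\Gamma}
\big(f_\mu(e(u))+\kappa|u-g|^p\big)dx+2\beta\Hone(\Gamma\cap\Omega)
\]
attains its minimum on $\calA$.
\end{theorem}

The purpose of this note is to give a simpler proof of these theorems. The
central step is to compare a weak minimizer having a small jump set with a
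function that does not jump in a smaller disc. In \cite{CFI} this rests on two
approximation theorems: the density of $SBV^p$ in $GSBD^p$ \cite{Iur,CFIdens},
and the replacement of an $SBD^p$ function by a Sobolev function built on
triangulations that avoid the jump set \cite{CFIrepr}. Chambolle, Conti, and
Iurlano \cite{CCI} found a construction valid in every dimension. It combines the
Korn--Poincar\'e inequality of Chambolle, Conti, and Francfort \cite{CCF} with a
Whitney-type decomposition into good and bad cubes, mollification, and a
partition of unity. This approach was extended to the Dirichlet problem by
Chambolle and Crismale \cite{CC}, and to quasiminimizers by Friedrich, Labourie,
and Stinson \cite{FLS}.

We keep the contradiction and compactness scheme of \cite{DCL,CFI}, but use none
of these constructions. The proof consists of three observations.
\begin{enumerate}
\item Outside a union $\omega$ of discs whose radii add up to at most
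$c\Hone(J_u)$, the distance of $u$ from a rigid motion is bounded pointwise by
the Riesz potential of $|e(u)|$ (Proposition~\ref{p:korn}).
\item When $u$ is joined to a Sobolev function $w$ by a cut-off function
$\varphi$, the only error in the strain is $\nabla\varphi\odot(w-u)$. Most
circles about the origin miss $\omega$, so $\varphi$ can be chosen with
$\nabla\varphi=0$ on $\omega$. Hence $u$ need not be repaired on $\omega$, and
no new crack is created (Lemma~\ref{l:decay}).
\item If one blows up at a scale where the energy density is almost smallest,
a single qualitative decay statement gives the density lower bound
(Lemma~\ref{l:dlb}). Neither an iteration nor a uniform elliptic decay estimate
is needed.
\end{enumerate}

Several ingredients have earlier sources. Lemma~\ref{l:onescale} is a weak form
of the inequality of \cite{CCF}, and the idea of integrating along segments that
miss the jump set is taken from \cite{Cha,CCF,CFIrepr}. The inequality of
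\cite{CCF} was applied on dyadic balls in \cite[Section~4]{CFIwhich} to study
approximate continuity, and summing such estimates to a Riesz potential is
standard, see \cite{HK}. Korn inequalities with an exceptional set of small
perimeter, which control also the full gradient, are known
\cite{CFIrepr,Fri,CCS}; the point of Proposition~\ref{p:korn} is its short proof.
Circles that avoid the crack are a classical tool for the planar Mumford--Shah
problem \cite{DMMS,DLF}, and the third observation is a version of the familiar
point-selection device of geometric analysis. We are not aware of an earlier use
of the cut-off function of the second observation in this problem. It is
specific to the plane, and we do not recover the higher-dimensional results of
\cite{CCI,CC,FLS}.

Besides textbook material we quote two things, both of which are also quoted in
\cite{CFI}. One is Dal Maso's basic theory of $GSBD$. The other is the interior
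$C^1$ regularity of elastic minimizers without cracks, which in the setting of
Theorem~\ref{t:two} is classical linear theory. They are stated in
Sections~\ref{s:reg} and~\ref{s:gsbd}. Section~\ref{s:korn} contains the
pointwise estimate. In Section~\ref{s:dlb} we show that weak local minimizers
have an essentially closed jump set, and in Section~\ref{s:main} we deduce the
two theorems.

\section{Preliminaries}

We fix $p\in(1,\infty)$. Discs are open, $B_r:=B_r(0)$, and $|A|$ is the area of
$A\subset\R^2$. We set $a\odot b:=(a\otimes b+b\otimes a)/2$. A \emph{rigid
motion} is a map $x\mapsto b+\alpha x^\perp$ with $b\in\R^2$ and $\alpha\in\R$.

\subsection{Regularity for elasticity systems without cracks}\label{s:reg}

The function $f_\mu$ is convex and nonnegative. For symmetric $\xi$ it satisfies
\begin{equation}\label{e:f}
f_0(\xi)\ge c^{-1}|\xi|^p,\qquad f_\mu(\xi)\ge f_0(\xi)-\mu^{p/2},\qquad
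|\nabla f_\mu(\xi)|\le c\,(\sqrt\mu+|\xi|)^{p-1},
\end{equation}
where $c$ depends only on $p$ and $\C$.

\begin{theorem}[{\cite[Proposition~4.4]{CFIreg}}]\label{t:reg}
Let $B\subset\R^2$ be a disc and $\kappa,\mu\ge0$. Let $g\in L^\infty(B;\R^2)$ if
$p\le2$, and $g\in W^{1,p}(B;\R^2)$ if $p>2$. If $v\in W^{1,p}(B;\R^2)$ minimizes
$\int_B(f_\mu(e(v))+\kappa|v-g|^p)\,dx$ with respect to compactly supported
$W^{1,p}$ perturbations, then $v\in C^1(B;\R^2)$.
\end{theorem}

For $p=2$ this is standard. Indeed, $v$ solves the constant-coefficient elliptic
system $\operatorname{div}\C e(v)=2\kappa(v-g)$, whose right-hand side is in
$L^4$. Hence $v\in W^{2,4}_\loc\subset C^1$, see \cite[Chapter~7]{GM}.

\subsection{Slicing and compactness in \texorpdfstring{$GSBD^p$}{GSBDp}}
\label{s:gsbd}

Let $U\subset\R^2$ be bounded and open. A function $u$ in the space $GSBD(U)$ of
\cite{DM} has an approximate symmetric gradient $e(u)$ and a jump set $J_u$. It
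belongs to $GSBD^p(U)$ if $e(u)\in L^p$ and $\Hone(J_u)<\infty$. We use this
space only through Theorem~\ref{t:dm} below, whose first two items characterize
it.

Let $u:U\to\R^2$ be measurable, let $e\in L^p(U;\R^{2\times2}_{\rm sym})$, and let
$K\subset U$ be a Borel set with $\Hone(K)<\infty$. By \cite[2.10.25]{Fed}, the
integral of $\#(K\cap\ell)$ over the lines $\ell$ with a given direction is at
most $\Hone(K)$, so almost all these lines meet $K$ in a finite set. Consider the
following property.
\begin{itemize}
\item[(S)] For every unit vector $\sigma$ and almost every line $\ell$ parallel
to $\sigma$, the restriction of $u\cdot\sigma$ to $(U\cap\ell)\setminus K$ has a
locally absolutely continuous representative, with derivative
$e\sigma\cdot\sigma$.
\end{itemize}

\begin{theorem}[Dal Maso \cite{DM}]\label{t:dm}\
\begin{enumerate}
\item[(i)] If $u\in GSBD^p(U)$, then $J_u$ is a countably $\Hone$-rectifiable
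Borel set, and {\rm(S)} holds with $e=e(u)$ and $K=J_u$.
\item[(ii)] If {\rm(S)} holds, then $u\in GSBD^p(U)$, $e(u)=e$, and
$\Hone(J_u\setminus K)=0$.
\item[(iii)] If $u_h\in GSBD^p(U)$ and
$\|u_h\|_{L^p}+\|e(u_h)\|_{L^p}+\Hone(J_{u_h})$ is bounded, then a subsequence
converges a.e.\ to some $u\in GSBD^p(U)$, with $e(u_h)\rightharpoonup e(u)$ in
$L^p$ and $\Hone(J_u)\le\liminf_h\Hone(J_{u_h})$.
\end{enumerate}
\end{theorem}

Item (i) is contained in \cite[Theorems~6.2, 8.1, 9.1]{DM}, and (iii) in
\cite[Theorem~11.3]{DM}. Item (ii) follows from the same results. Under (S) the
slices are piecewise $W^{1,1}$ and jump only on $K$, so the definition of $GSBD$
is satisfied with the measure $A\mapsto\int_A|e|\,dx+\Hone(K\cap A)$. Then
\cite[Theorem~9.1]{DM} gives $e(u)=e$. By \cite[Theorem~8.1]{DM} and the area
formula, the jump $[u]$ and the normal $\nu_u$ satisfy
$([u]\cdot\sigma)(\nu_u\cdot\sigma)=0$ at $\Hone$-a.e.\ point of
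$J_u\setminus K$. Using three pairwise nonparallel directions $\sigma$ we get
$\Hone(J_u\setminus K)=0$.

We note one consequence of (i). If $\Hone(J_u)=0$ and $u\in L^p$, then by Fubini's
theorem $e(u)$ is the distributional symmetric gradient of $u$. Korn's
inequality therefore gives, for every disc $B$,
\begin{equation}\label{e:sob}
u\in GSBD^p(B)\cap L^p(B;\R^2),\quad \Hone(J_u)=0
\quad\Longrightarrow\quad u\in W^{1,p}(B;\R^2).
\end{equation}

\subsection{A pointwise Korn--Poincar\'e estimate}\label{s:korn}

\begin{lemma}\label{l:rigid}
If a rigid motion $a$ satisfies $|a|\le t$ on a subset of a disc $B$ of area at
least $|B|/2$, then $|a|\le9t$ on $B$.
\end{lemma}
\begin{proof}
Let $r$ be the radius of $B$. The subset contains two points at distance at least
$r/2$. Since $|a(x)-a(y)|=|\alpha||x-y|$, we get $|\alpha|\le4t/r$, and so
$|a|\le t+2r|\alpha|\le9t$ on $B$.
\end{proof}

We first control $u$ on a fixed proportion of a single disc.

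\begin{lemma}\label{l:onescale}
There are universal constants $\eta,c_1>0$ with the following property. If $B$ is
a disc of radius $r$ and $u\in GSBD^p(B)$ satisfies $\Hone(J_u)\le\eta r$, then
there is a rigid motion $a$ such that
\[
|u-a|\le\frac{c_1}{r}\int_B|e(u)|\,dx
\qquad\text{outside a subset of $B$ of area at most }\frac{|B|}{16}.
\]
\end{lemma}
\begin{proof}
By scaling we may take $B=B_1$. Fix a Borel representative of $u$, and set
\[
t:=\frac2\eta\int_B|e(u)|\,dx,\qquad
Z:=\big\{(x,y)\in B\times B:\ |(u(x)-u(y))\cdot(x-y)|>t\big\}.
\]
Let $q\in B_2\setminus\{0\}$. Among the lines $\ell$ parallel to $q$, those that
meet $J_u$ have measure at most $\eta$, because projections do not increase
$\Hone$. By Chebyshev's inequality the same is true of those with
$\int_{\ell\cap B}|e(u)|\,d\Hone>t/2$. Together these lines cover an area of at
most $4\eta$ in $B$. By (S), $(x,x+q)\notin Z$ for almost every other $x\in B$.
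Integrating in $q$ we obtain $\calL^4(Z)\le16\pi\eta$.

Let $Z_y:=\{x:(x,y)\in Z\}$. The set of $y$ with $|Z_y|>\sqrt\eta$ has area at
most $16\pi\sqrt\eta$. Hence, if $\eta$ is small enough, there are $y,z\in B$
with
\[
|y-z|\ge1,\qquad (y,z)\notin Z,\qquad |Z_y|\le\sqrt\eta,\qquad|Z_z|\le\sqrt\eta.
\]
Subtracting a rigid motion from $u$ changes neither $t$ nor $Z$. We may therefore
assume that $u(y)=0$ and that $u(z)$ is parallel to $z-y$. Then $(y,z)\notin Z$
gives $|u(z)|\le t$, and every $x\in B\setminus(Z_y\cup Z_z)$ satisfies
\[
|u(x)\cdot(x-y)|\le t,\qquad |u(x)\cdot(x-z)|\le3t.
\]
If in addition $x$ has distance at least $\eta$ from the line through $y$ and
$z$, then $|\det(x-y,x-z)|\ge\eta$, and Cramer's rule yields $|u(x)|\le8t/\eta$.
The points we have excluded have area at most $2\sqrt\eta+4\eta$, which is less
than $\pi/16$ for small $\eta$. The lemma follows with $c_1=16/\eta^2$.
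\end{proof}

Applying the lemma at all scales confines the exceptional set to a small family
of discs.

\begin{proposition}\label{p:korn}
Let $u\in GSBD^p(B_1)$ with $\Hone(J_u)\le\eta$. There are a rigid motion $a$ and
an at most countable union of discs $\omega=\bigcup_iB_{\rho_i}(y_i)$ such that
$\sum_i\rho_i\le5\Hone(J_u)/\eta$ and
\begin{equation}\label{e:riesz}
|u(x)-a(x)|\le38c_1\int_{B_1}\frac{|e(u)(y)|}{|x-y|}\,dy
\qquad\text{for a.e. }x\in B_{1/2}\setminus\omega.
\end{equation}
In particular, with $c$ depending only on $p$,
\begin{equation}\label{e:korn}
\|u-a\|_{L^{2p}(B_{1/2}\setminus\omega)}\le c\,\|e(u)\|_{L^p(B_1)}.
\end{equation}
\end{proposition}
\begin{proof}
Consider all discs $B_r(x)\subset B_1$ with $\Hone(J_u\cap B_r(x))>\eta r$. By
Vitali's covering lemma they are covered by the fivefold enlargements of a
disjoint subfamily. Let $\omega$ be the union of these enlargements. The bound on
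$\sum_i\rho_i$ follows from disjointness.

Let $x\in B_{1/2}\setminus\omega$ be a point of approximate continuity of $u$.
Set $D_0:=B_1$ and $D_k:=B_{2^{-k}}(x)$ for $k\ge1$. These discs are nested, and
Lemma~\ref{l:onescale} applies to each of them. It gives rigid motions $a_k$,
with $a:=a_0$ independent of $x$, such that
\[
|u-a_k|\le t_k:=c_12^k\int_{D_k}|e(u)|\,dy
\]
on at least $15/16$ of $D_k$. The inequalities for $k$ and $k+1$ both hold on a
proportion at least $1-\frac4{16}-\frac1{16}>\frac12$ of $D_{k+1}$. By
Lemma~\ref{l:rigid},
\[
|a_{k+1}-a_k|\le9(t_k+t_{k+1})\qquad\text{on }D_{k+1}.
\]
Summing, we find that $|u-a|\le19\sum_jt_j$ on at least $15/16$ of every $D_k$.
By approximate continuity, $|u(x)-a(x)|\le19\sum_jt_j$. This gives
\eqref{e:riesz}, because $\sum_j2^j\chi_{D_j}(y)\le2/|x-y|$.

Finally, \eqref{e:korn} follows from Young's convolution inequality, since
$y\mapsto1/|y|$ belongs to $L^s(B_2)$ for $s=2p/(2p-1)<2$.
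\end{proof}

\section{Existence of strong minimizers}

\subsection{Density lower bound}\label{s:dlb}

Let $\Omega\subset\R^2$ be bounded and open, $\kappa,\mu\ge0$, $\beta>0$, and
$g\in L^\infty(\Omega;\R^2)$. The weak energy of $u\in GSBD^p(\Omega)$ on a Borel
set $A\subset\Omega$ is
\[
G(u,A):=\int_A\big(f_\mu(e(u))+\kappa|u-g|^p\big)dx+2\beta\Hone(J_u\cap A).
\]
In this subsection $u$ is a \emph{local minimizer} of $G$. This means that
$G(u,\Omega)<\infty$ and that $G(u,\Omega)\le G(z,\Omega)$ whenever
$z\in GSBD^p(\Omega)$ and $\{z\ne u\}\subset\subset\Omega$. For
$B_r(x)\subset\Omega$ we set
\[
\Theta(x,r):=\frac{G(u,B_r(x))}{r}+\sqrt r.
\]
The term $\sqrt r$ makes $\mu$ and $g$ disappear in the blow-up.

\begin{lemma}[Decay]\label{l:decay}
If $B_{r_h}(x_h)\subset\Omega$ and $\Theta(x_h,r_h)\to0$, then there is
$\tau\in(0,1)$ such that
\[
\Theta(x_h,\tau r_h)<\tfrac12\Theta(x_h,r_h)\qquad\text{for infinitely many }h.
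\]
\end{lemma}
\begin{proof}
We pass to subsequences without relabeling.

\smallskip\noindent\emph{Step 1. Rescaling.}
Set $\theta_h:=\Theta(x_h,r_h)$ and $\lambda_h:=(\theta_h/r_h)^{1/p}$. From
$\sqrt{r_h}\le\theta_h$ we get $r_h\to0$ and $\lambda_h\to\infty$, so that
$\mu_h:=\mu/\lambda_h^2\to0$. With rigid motions $a_h$ to be chosen in Step~2, we
define on $B_1$
\[
u_h(y):=\frac{u(x_h+r_hy)}{\lambda_hr_h}-a_h(y),\qquad
g_h(y):=\frac{g(x_h+r_hy)}{\lambda_h}-r_ha_h(y),
\]
and
\[
F_h(w):=f_{\mu_h}(e(w))+\kappa|r_hw-g_h|^p,\qquad
G_h(w,A):=\int_AF_h(w)\,dy+\frac{2\beta}{\theta_h}\Hone(J_w\cap A).
\]
This change of variables turns $G/(r_h\theta_h)$ into $G_h$. Hence $u_h$ is a
local minimizer of $G_h$ in $B_1$, and
\begin{equation}\label{e:scale}
G_h(u_h,B_\tau)=\frac{G(u,B_{\tau r_h}(x_h))}{r_h\theta_h}\le1
\qquad\text{for }0<\tau\le1.
\end{equation}
In particular $\Hone(J_{u_h})\to0$, and by \eqref{e:f} the sequence $e(u_h)$ is
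bounded in $L^p(B_1)$.

\smallskip\noindent\emph{Step 2. Compactness.}
Write $B:=B_{1/2}$. By Proposition~\ref{p:korn}, for large $h$ we can choose
$a_h$ and a union of discs $\omega_h$, the sum of whose radii tends to zero, so
that
\[
v_h:=u_h\chi_{B\setminus\omega_h}\quad\text{is bounded in }L^{2p}(B;\R^2).
\]
Since the radii are summable, by the Borel--Cantelli lemma almost every line with
a given direction meets only finitely many of the discs. Thus $v_h$ satisfies
(S) in $B$, with $e=e(u_h)\chi_{B\setminus\omega_h}$ and with $K$ consisting of
$J_{u_h}$ and the boundaries of the discs. It follows that $v_h\in GSBD^p(B)$ and
$\Hone(J_{v_h})\to0$. Theorem~\ref{t:dm}(iii), the bound in $L^{2p}$, and
\eqref{e:sob} give $v\in W^{1,p}(B;\R^2)$ such that
\begin{equation}\label{e:conv}
v_h\to v\quad\text{and}\quad e(v_h)\rightharpoonup e(v)\qquad\text{in }L^p(B).
\end{equation}

If $\kappa>0$, then $r_hu_h-g_h$ is bounded in $L^p(B)$ by \eqref{e:scale}, and
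therefore $r_ha_h$ is bounded in $L^p(B\setminus\omega_h)$. As $|\omega_h|\to0$,
Chebyshev's inequality and Lemma~\ref{l:rigid} show that $r_ha_h$ is uniformly
bounded on $B$. So we may assume that $g_h$ converges uniformly on $B$ to a rigid
motion $b$. If $\kappa=0$ we put $b:=0$. In both cases we set
\[
F(w):=f_0(e(w))+\kappa|b|^p.
\]
By dominated convergence,
\begin{equation}\label{e:fixed}
F_h(w)\to F(w)\quad\text{in }L^1(B)\qquad\text{for every }w\in W^{1,p}(B;\R^2).
\end{equation}
Moreover, on $B$ we have
$F_h(u_h)\ge f_0(e(v_h))-\mu_h^{p/2}+\kappa|r_hv_h-g_h|^p\chi_{B\setminus\omega_h}$,
and the last term tends to $\kappa|b|^p$ in $L^1(B)$. Since $f_0$ is convex,
\eqref{e:conv} yields
\begin{equation}\label{e:lsc}
\liminf_{h\to\infty}\int_B\psi F_h(u_h)\,dy\ge\int_B\psi F(v)\,dy
\qquad\text{for every Borel }\psi:B\to[0,1].
\end{equation}

\smallskip\noindent\emph{Step 3. The competitor.}
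A disc of radius $\rho$ meets $\partial B_t$ only for $t$ in an interval of
length at most $2\rho$. Hence the set
\[
T_h:=\{t\in(\tfrac14,\tfrac12):\ \partial B_t\cap\omega_h=\emptyset\}
\]
satisfies $\calL^1(T_h)\to1/4$. For large $h$ we define
\[
\varphi_h(y):=\frac{\calL^1\big(T_h\cap(|y|,\infty)\big)}{\calL^1(T_h)}\in[0,1].
\]
This function is $8$-Lipschitz, equals $1$ on $B_{1/4}$, vanishes outside $B$,
and \emph{is constant on each disc of $\omega_h$}. The sequence $\varphi_h$
converges uniformly to $\varphi(y):=\min\{1,(2-4|y|)_+\}$.

Let $w\in W^{1,p}(B;\R^2)$ with $w=v$ outside $B_{1/4}$, and set
\[
z_h:=\varphi_hw+(1-\varphi_h)u_h\quad\text{in }B,\qquad
z_h:=u_h\quad\text{in }B_1\setminus B.
\]
At almost every point where $\nabla\varphi_h\ne0$ we have $w=v$ and $u_h=v_h$.
Therefore, by \eqref{e:conv},
\[
\zeta_h:=\nabla\varphi_h\odot(w-u_h)=\nabla\varphi_h\odot(v-v_h)\to0
\qquad\text{in }L^p(B).
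\]
By the product rule on lines, $z_h$ satisfies (S) with
$K=J_{u_h}\setminus B_{1/4}$ and
\[
e(z_h)=\varphi_he(w)+(1-\varphi_h)e(u_h)+\zeta_h.
\]
Convexity and the last inequality in \eqref{e:f} give, on $B$,
\[
F_h(z_h)\le\varphi_hF_h(w)+(1-\varphi_h)F_h(u_h)
+c\big(1+|e(w)|+|e(u_h)|+|\zeta_h|\big)^{p-1}|\zeta_h|,
\]
and the last term tends to zero in $L^1(B)$ by H\"older's inequality. We insert
this in $G_h(u_h,B_1)\le G_h(z_h,B_1)$ and cancel the common terms, to obtain
\[
\int_B\varphi_hF_h(u_h)\,dy+\frac{2\beta}{\theta_h}\Hone(J_{u_h}\cap B_{1/4})
\le\int_B\varphi_hF_h(w)\,dy+o(1).
\]
By \eqref{e:scale}, \eqref{e:fixed}, and the uniform convergence of $\varphi_h$,
\begin{equation}\label{e:comp}
\limsup_{h\to\infty}\Big(\int_B\varphi F_h(u_h)\,dy
+\frac{2\beta}{\theta_h}\Hone(J_{u_h}\cap B_{1/4})\Big)\le\int_B\varphi F(w)\,dy.
\end{equation}

\smallskip\noindent\emph{Step 4. Conclusion.}
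From \eqref{e:comp}, and \eqref{e:lsc} with $\psi=\varphi$, we get
$\int_B\varphi F(v)\,dy\le\int_B\varphi F(w)\,dy$, that is,
\[
\int_{B_{1/4}}f_0(e(v))\,dy\le\int_{B_{1/4}}f_0(e(w))\,dy.
\]
As $w$ is arbitrary, Theorem~\ref{t:reg} shows that $v\in C^1(B_{1/4};\R^2)$. In
particular $F(v)\le M$ on $B_{1/8}$ for some $M<\infty$.

Now let $0<\tau\le1/8$. We take $w=v$ in \eqref{e:comp} and subtract
\eqref{e:lsc} with $\psi=\varphi\chi_{B\setminus B_\tau}$. This gives
\[
\limsup_{h\to\infty}G_h(u_h,B_\tau)\le\int_{B_\tau}F(v)\,dy\le\pi M\tau^2.
\]
Recalling \eqref{e:scale} and $\sqrt{r_h}\le\theta_h$, we conclude that
\[
\limsup_{h\to\infty}\frac{\Theta(x_h,\tau r_h)}{\theta_h}
=\limsup_{h\to\infty}\Big(\frac{G_h(u_h,B_\tau)}{\tau}
+\frac{\sqrt{\tau r_h}}{\theta_h}\Big)\le\pi M\tau+\sqrt\tau,
\]
which is less than $1/2$ if $\tau$ is small.
\end{proof}

Let $J_u^*$ be the set of those $x\in J_u$ for which
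$\Hone(J_u\cap B_r(x))/(2r)\to1$ as $r\to0$. Since $J_u$ is rectifiable and has
finite length, $\Hone(J_u\setminus J_u^*)=0$, see \cite[Theorem~2.63]{AFP}.

\begin{lemma}[Density lower bound]\label{l:dlb}
There is $\vartheta_0>0$ such that $\Theta(x,r)\ge\vartheta_0$ whenever
$x\in J_u^*$ and $B_r(x)\subset\Omega$.
\end{lemma}
\begin{proof}
Suppose that $x_h\in J_u^*$, $B_{R_h}(x_h)\subset\Omega$, and
$\Theta(x_h,R_h)\to0$. For each $h$ the number
\[
m_h:=\inf_{0<r\le R_h}\Theta(x_h,r)
\]
is positive, because $\Theta(x_h,r)\ge\sqrt r$ and
$\liminf_{r\to0}\Theta(x_h,r)\ge4\beta$. Choose $r_h\in(0,R_h]$ with
$\Theta(x_h,r_h)\le2m_h$. Then $\Theta(x_h,r_h)\to0$, while
$\Theta(x_h,\tau r_h)\ge m_h\ge\frac12\Theta(x_h,r_h)$ for all $h$ and all
$\tau\in(0,1)$. This contradicts Lemma~\ref{l:decay}.
\end{proof}

The regularity of weak local minimizers now follows as in \cite{DCL,CFI}. Note
that $\kappa=0$ is allowed.

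\begin{theorem}\label{t:closed}
Let $u$ be a local minimizer of $G$. If $p>2$, assume in addition that
$g\in W^{1,p}(\Omega;\R^2)$. Then
$\Hone(\Omega\cap\overline{J_u}\setminus J_u)=0$ and
$u\in C^1(\Omega\setminus\overline{J_u};\R^2)$.
\end{theorem}
\begin{proof}
Let $\Gamma:=\overline{J_u^*}$. If $x\in\Gamma$ and $B_{2r}(x)\subset\Omega$, then
$B_{2r}(x)$ contains a disc of radius $r$ centered on $J_u^*$. By
Lemma~\ref{l:dlb}, $G(u,B_{2r}(x))\ge(\vartheta_0-\sqrt r)\,r$. The density
theorem \cite[Theorem~2.56]{AFP}, applied to the finite measure $G(u,\cdot)$,
gives
\[
G(u,A)\ge\frac{\vartheta_0}4\,\Hone(A)
\qquad\text{for every Borel set }A\subset\Gamma\cap\Omega.
\]
In particular $\Gamma\cap\Omega$ has finite length, hence zero area. The
left-hand side then vanishes for $A=\Omega\cap\Gamma\setminus J_u$, and so
$\Hone(\Omega\cap\Gamma\setminus J_u)=0$.

We also have $\Hone(J_u\setminus\Gamma)=0$. Hence Proposition~\ref{p:korn}
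applies, after scaling, on every disc contained in $\Omega\setminus\Gamma$, with
$\omega=\emptyset$. Thus $u$ is locally in $L^p$ on $\Omega\setminus\Gamma$, and
locally in $W^{1,p}$ by \eqref{e:sob}. By local minimality and
Theorem~\ref{t:reg}, $u\in C^1(\Omega\setminus\Gamma;\R^2)$. This implies
$J_u\subset\Gamma$, and therefore $\Gamma=\overline{J_u}$.
\end{proof}

\subsection{Proof of the main results}\label{s:main}

\begin{proof}[Proof of Theorems~\ref{t:two} and \ref{t:p}]
It suffices to prove Theorem~\ref{t:p}. The function $g$ is bounded also when
$p>2$, by the Sobolev embedding. Since $\kappa>0$ and \eqref{e:f} holds,
Theorem~\ref{t:dm}(iii) applies to a minimizing sequence for $G(\cdot,\Omega)$ in
$GSBD^p(\Omega)$. By the convexity of $f_\mu$ and Fatou's lemma, the limit $u$ is
a minimizer. Theorem~\ref{t:closed} shows that $(u,\overline{J_u})\in\calA$ and
$E_p[\overline{J_u},u]=G(u,\Omega)$.

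Let $(w,\Gamma)\in\calA$ with $E_p[\Gamma,w]<\infty$. Then $w$ satisfies (S) with
$K=\Gamma\cap\Omega$ and with $e$ equal to its classical strain. By
Theorem~\ref{t:dm}(ii), $w\in GSBD^p(\Omega)$ and $\Hone(J_w\setminus\Gamma)=0$.
Hence
\[
E_p[\overline{J_u},u]=G(u,\Omega)\le G(w,\Omega)\le E_p[\Gamma,w].\qedhere
\]
\end{proof}

\end{document}
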